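\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\s}{\widehat{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}[1]{\operatorname{P}\left\{#1\right\}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Nt}{\widetilde{N}}

\begin{document}

\title{Compressive Matched Filtering without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compressive matched filter of Eftekhari, Romberg, and Wakin estimates the delay of a known signal from a few noisy samples of its spectrum at random frequencies. Its guarantees rest on uniform bounds, in expectation and with high probability, on the distance between the filter output and its mean. We give a short, self-contained proof of these bounds. The fundamental theorem of calculus and the inequality $x\le e^{x-1}$ reduce the supremum over all delays to an exponential moment at a single delay. That moment is then bounded directly, for signal and noise together. The argument needs no chaining, no grid of delays, and no symmetrization, and it quotes no concentration theorem. It recovers all four theorems of the original analysis and the resulting measurement bounds, with constants that are the same or smaller.
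\end{abstract}

\section{Introduction}

\subsection{Random Sampling and Suprema of Random Processes}

Compressive sensing~\cite{crt,donoho} shows that a few random measurements can stand in for a full set of Nyquist samples. A guarantee of this kind usually asks that a random sum stay close to its mean for every value of some parameter at once. When the parameter is continuous, the standard tool is Dudley's chaining method~\cite{dudley}, which approximates the parameter set at infinitely many scales and adds up the errors.

Delay estimation has more structure than chaining requires. The parameter is a single real number, the process is differentiable, and its derivative is a random sum of the same type as the process itself. In this paper we show that these facts allow chaining to be replaced by one integration.

\subsection{Matched Filtering without Chaining}

\subsubsection{The Compressive Matched Filter}

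A known template arrives with an unknown amplitude and an unknown delay in an interval $T$. The receiver samples its spectrum, with noise, at $m$ frequencies drawn at random from a band $\Omega$. It correlates these samples with every shift of the template and reports the best shift. Eftekhari, Romberg, and Wakin~\cite{erw} proved that the correlation is uniformly close to a shifted copy of the template's autocorrelation function. They deduced that, for templates with a well-spread spectrum and one dominant autocorrelation peak, it suffices for $m$ to be of order $\log(|\Omega||T|)$, with a further factor for the inverse signal-to-noise ratio.

\subsubsection{Analytical Framework and Summary of Main Results}

The proof in~\cite{erw} treats signal and noise separately. For the signal, it symmetrizes both in expectation and in probability, bounds the increments, chains over dyadic grids, and applies Bernstein's inequality. For the noise, it chains again, invokes Gaussian concentration, and applies Bernstein's inequality again.

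Our proof has two ingredients. The first is the deterministic inequality
\[
\max_T e^{\phi}\;\le\; e^{\phi(\tau_{\min})}+\frac{|\Omega|}{e}\int_T e^{\phi+\phi'/|\Omega|}\,d\tau .
\]
For a sum of exponentials with frequencies in $\Omega$, passing from $\phi$ to $\phi+\phi'/|\Omega|$ only multiplies each coefficient by a number of modulus at most $\sqrt{5/4}$. The second ingredient is an exponential moment bound for such a sum at one point. That bound involves a random variance term, and this term does not depend on the delay, so it passes through both the maximum and the integral.

Together the two ingredients give a single inequality, Proposition~\ref{prop:main}. Jensen's inequality turns it into a bound in expectation (Theorem~\ref{thm:E}), and Markov's inequality turns it into a tail bound (Theorem~\ref{thm:P}). Section~\ref{sec:theory} and the few lines of Appendix~\ref{app:point} contain the whole argument. The statements of~\cite{erw} follow by substitution in Sections~\ref{sec:results} and~\ref{sec:tone}.

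\subsection{Related Work}

The model and the results that we reprove are due to~\cite{erw}. Later work on neighboring problems also uses chaining. Examples are the analysis of subspace matching from Gaussian measurements by Mantzel and Romberg~\cite{mr} and the optimal rate for random Fourier features of Sriperumbudur and Szab\'o~\cite{ss}. The earlier single-net argument for random features~\cite{rr} avoids chaining but loses a factor $\sqrt{\log m}$.

The idea of controlling a random trigonometric sum through the integral of its exponential goes back to Salem and Zygmund~\cite{sz}; see also~\cite[Ch.~6]{kahane}. Their argument uses Bernstein's bound on the derivative of a trigonometric polynomial, which involves the supremum over a whole period and does not directly apply on $T$. The closest chaining-free work that we know is that of Cohen and Cuny~\cite{cc}, who treat arbitrary deterministic real frequencies. They replace Bernstein's bound by Abel summation, which then calls for a maximal inequality over all partial sums, and they handle centered coefficients by symmetrization. We never compare the supremum of the derivative with that of the function, so these steps do not arise.

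Both of our ingredients have classical roots. Bounding a maximum by one value plus the integral of a derivative is the device behind Gallagher's lemma~\cite{gallagher} and the Rice-type bound of Davies~\cite{davies}. We apply it to $e^\phi$ and move the derivative into the exponent. We do not know a reference for this exact form, though it may well be folklore. The one-point bound is an uncentered version of the self-normalized inequality of Bercu and Touati~\cite[Lemmas~2.1 and~B.1]{bt}, and we prove it with a scalar inequality used by Catoni~\cite{catoni}. A normalization of the same kind appears in~\cite[Theorem~1.1]{cc}. Our contribution is the combination, and none of these works is needed to check it.

\section{Analytical Framework and Main Results}
\label{sec:results}

\subsection{Problem Statement}

\subsubsection{Signal Model and Observations}

We keep the model of~\cite{erw}. Let $T=[\tau_{\min},\tau_{\max}]$ and $\Omega=[-\omega_{\max},\omega_{\max}]$, and assume throughout that
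\[
B:=|\Omega||T|\ge3 .
\]
Let $\s$ be the Fourier transform of the template restricted to $\Omega$, with $0<\|\s\|_2<\infty$. The corresponding autocorrelation function is
\[
R_{ss}(\tau)=\frac1{2\pi}\int_\Omega|\s(\omega)|^2e^{\iu\omega\tau}\,d\omega .
\]
For an amplitude $A\in\C$ and a delay $\tau_0\in T$, the observations are
\[
y[k]=Ae^{-\iu\omega_k\tau_0}\,\s(\omega_k)+n_k,\qquad k=1,\dots,m .
\]
Each $\omega_k$ is uniform on $\Omega$. The real and imaginary parts of each $n_k$ are centered Gaussians of variance $\sigma_n^2/2$. All of these variables are independent. We allow $A=0$ or $\sigma_n=0$, but not both.

\subsubsection{Least-Squares Estimation}

The filter output is $\Rt_{ss,n}=\Rt_{ss}+\Nt$, where
\[
\Rt_{ss}(\tau)=\frac{A|\Omega|}{2\pi m}\sum_{k=1}^m|\s(\omega_k)|^2e^{\iu\omega_k(\tau-\tau_0)},
\qquad
\Nt(\tau)=\frac{|\Omega|}{2\pi m}\sum_{k=1}^m n_k\,\s^{\,*}(\omega_k)e^{\iu\omega_k\tau}.
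\]
In the \emph{real case}, where $A$ and the template are real, both sums are replaced by their real parts. The least-squares estimate $\widehat\tau_0$ is a maximizer of $|\Rt_{ss,n}|$ over $T$. The output has mean $AR_{ss}(\tau-\tau_0)$, and the quantity to be bounded is
\[
D:=\sup_{\tau\in T}\left|\Rt_{ss,n}(\tau)-AR_{ss}(\tau-\tau_0)\right| .
\]

\subsection{Uniform Deviation Bounds}

The peak height, the noise level, and the concentration of the spectrum are measured by
\[
\eta=\frac{|A|\|\s\|_2^2}{2\pi},\qquad
\nu=\frac{\sigma_n\sqrt{|\Omega|}\,\|\s\|_2}{2\pi},\qquad
\mu_1=\frac{\sqrt{|\Omega|}\,\|\s\|_4^2}{\|\s\|_2^2},\qquad
\mu_2=\frac{|\Omega|\,\|\s\|_\infty^2}{\|\s\|_2^2}.
\]
They enter our bounds through
\[
v=\frac{4\eta^2\mu_1^2+\nu^2}{m},\qquad b=\frac{4\eta^2\mu_2^2+\nu^2\mu_2}{m^2}.
\]
When $A=0$, terms containing $\eta$ are omitted, even if $\mu_1$ or $\mu_2$ is infinite. For a failure probability $\delta\in(0,1)$ we write
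\[
\ell=\log(2/\delta),\qquad L=\log(12B/\delta),\qquad K=\max(\log B,\ell).
\]
Since $\log 6\le2\log B$, we have $\ell\le L\le4K$. The next two theorems are proved in Section~\ref{sec:theory}.

\begin{thm}\label{thm:E}
In both the real and complex cases, $\E D\le\sqrt{\tfrac32\,v\log(6B)}$.
\end{thm}

\begin{thm}\label{thm:P}
In both cases, for every $\delta\in(0,1)$,
\[
\Prob{D\ge\sqrt{\tfrac32\,(2v+b\ell)\,L}}\le\delta .
\]
\end{thm}

\subsection{Noiseless Analysis}

Setting the noise to zero gives Theorems~1 and~2 of~\cite{erw}.

\begin{corl}\label{cor:clean}
The noiseless output satisfies
\[
\E\sup_{\tau\in T}\left|\Rt_{ss}(\tau)-AR_{ss}(\tau-\tau_0)\right|\le3.5\,\frac{\eta\mu_1}{\sqrt m}\sqrt{\log(2B)} .
\]
Moreover, with probability at least $1-\delta$,
\[
\sup_{\tau\in T}\left|\Rt_{ss}(\tau)-AR_{ss}(\tau-\tau_0)\right|\le4.3\,\max\left(\frac{\eta\mu_1}{\sqrt m},\,\frac{\eta\mu_2}{m}\sqrt{\ell}\right)\sqrt L .
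\]
\end{corl}

\begin{proof}
Take $\sigma_n=0$. The first bound follows from Theorem~\ref{thm:E}, since $\log(6B)\le2\log(2B)$ and $\sqrt{12}<3.5$. If $M$ denotes the maximum in the second bound, then $2v+b\ell\le12M^2$. Apply Theorem~\ref{thm:P} and $\sqrt{18}<4.3$.
\end{proof}

In~\cite{erw}, the first bound has $4.25\sqrt{\log(2B)}+2.28$ in place of $3.5\sqrt{\log(2B)}$. The second has $18.02$ in place of $4.3$, and $\log(4/\delta)$ in place of $\ell$.

\subsection{Robustness in the Presence of Measurement Noise}

Setting the amplitude to zero gives Theorems~4 and~5 of~\cite{erw}.

\begin{corl}\label{cor:noise}
For $\sigma_n>0$, the noise process satisfies
\[
\E\sup_{\tau\in T}|\Nt(\tau)|\le\frac{\sigma_n\sqrt{|\Omega|}\,\|\s\|_2}{\sqrt m}\left(0.199\sqrt{\log B}+0.16\right).
\]
If in addition $m\ge\mu_2\log(1/\delta)$, then
\[
\Prob{\sup_{\tau\in T}|\Nt(\tau)|\ge0.8\,\frac{\sigma_n\sqrt{|\Omega|}\,\|\s\|_2}{\sqrt m}\sqrt K}\le\delta .
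\]
\end{corl}

\begin{proof}
Take $A=0$. Then $D=\sup_T|\Nt|$, the fraction in both bounds equals $2\pi\sqrt v$, and $b=v\mu_2/m$. Because $\log B>1$, we have $\frac32\log(6B)\le(\frac54\sqrt{\log B}+1)^2$, so Theorem~\ref{thm:E} gives
\begin{equation}\label{eq:noiseE}
\E D\le\sqrt v\left(\tfrac54\sqrt{\log B}+1\right).
\end{equation}
This implies the first bound. For the second it suffices to show that $\Prob{D\ge5\sqrt{vK}}\le\delta$. If $\delta\le\frac12$, then $\ell\le2\log(1/\delta)$, so $b\ell\le2v$, and the threshold in Theorem~\ref{thm:P} is at most $\sqrt{24vK}$. If $\delta>\frac12$, use Markov's inequality with $\E D\le\frac94\sqrt{vK}$, which follows from~\eqref{eq:noiseE}.
\end{proof}

In~\cite{erw}, the constants $0.16$ and $0.8$ are $0.166$ and $2.25\sqrt2/\pi>1$, and the hypothesis is $m\ge(1+\sqrt3)^2\max(\mu_1^2,\mu_2)\log(1/\delta)$.

We now come to the guarantee for the filter itself.

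\begin{corl}\label{cor:filter}
Let $A\ne0$, and let $\alpha_1\in[0,1)$ and $\alpha_2>0$ be such that $|R_{ss}(\tau)|\le\alpha_1R_{ss}(0)$ whenever $|\tau|>\alpha_2$. Fix $\epsilon\in[0,1-\alpha_1)$, put $\gamma=1-\alpha_1-\epsilon$, and suppose that
\begin{equation}\label{eq:m}
m\ge\max\left(\frac{100\,\mu_1^2L}{\gamma^2},\ \ \frac{30\,\mu_2\sqrt{\ell L}}{\gamma},\ \ \frac{100\,K}{\gamma^2}\cdot\frac{\sigma_n^2|\Omega|}{|A|^2\|\s\|_2^2}\right).
\end{equation}
Then, with probability at least $1-\delta$, every $\tau\in T$ with $|\tau-\tau_0|>\alpha_2$ satisfies
\[
|\Rt_{ss,n}(\tau_0)|>|\Rt_{ss,n}(\tau)|+\epsilon\eta .
\]
On this event, $|\widehat\tau_0-\tau_0|\le\alpha_2$.
\end{corl}

\begin{proof}
For such $\tau$, the triangle inequality gives $|\Rt_{ss,n}(\tau_0)|-|\Rt_{ss,n}(\tau)|\ge(1-\alpha_1)\eta-2D$. It therefore suffices to have $2D<\gamma\eta$. The last fraction in~\eqref{eq:m} equals $\nu^2/\eta^2$, and the middle term ensures that $\mu_2\ell/m\le1/30$. By Theorem~\ref{thm:P}, with probability at least $1-\delta$,
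\begin{align*}
\frac{4D^2}{\eta^2}
&<\frac{48\mu_1^2L}{m}+\frac{24\mu_2^2\ell L}{m^2}+\frac{6\nu^2L}{\eta^2m}\left(2+\frac{\mu_2\ell}{m}\right)\\
&\le\left(\frac{48}{100}+\frac{24}{900}+\frac{24}{100}\cdot\frac{61}{30}\right)\gamma^2<\gamma^2 .\qedhere
\end{align*}
\end{proof}

The case $\sigma_n=0$ contains Corollary~3 of~\cite{erw}, where the constant is about $1300$. The case $\epsilon=0$ contains their central result, Corollary~6, where the constant is about $5200$, the success probability is $1-2\delta$, and there is one further hypothesis on $m$.

\section{Pure Tone Estimation}
\label{sec:tone}

The tone problem of~\cite{erw} is a special case with time and frequency exchanged. Here one observes $y[k]=Ae^{\iu\omega_0t_k}+n_k$ at independent uniform times $t_k\in T=[-t_{\max},t_{\max}]$, and estimates $\omega_0\in\Omega$ by maximizing the modulus of
\[
\frac{2\pi|T|}{m}\sum_{k=1}^m y[k]e^{-\iu\omega t_k}.
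\]
This is $4\pi^2$ times the complex filter output for the sample locations $-t_k$, the constant spectrum $1$, and the search interval $\Omega$. Hence $\mu_1=\mu_2=1$, the rescaled peak height is $2\pi|A||T|$, and $\nu^2/\eta^2=\sigma_n^2/|A|^2$. The autocorrelation function is proportional to $\sin(x)/x$ at $x=|T|\omega/2$, so we may take $\alpha_1=0.218$ and $\alpha_2=2\pi/|T|$.

With these values, Corollaries~\ref{cor:clean} and~\ref{cor:filter} give Corollaries~7 and~8 of~\cite{erw}. In particular, if $m\ge164\max(L,\,K\sigma_n^2/|A|^2)$, then with probability at least $1-\delta$ the estimate lies within $2\pi/|T|$ of $\omega_0$.

\section{Theory}
\label{sec:theory}

In the real case $AR_{ss}$ is real, so taking real parts can only decrease $D$. We therefore treat the complex case. We may also assume that $v<\infty$, since otherwise both theorems are trivial.

\subsection{Setup}

Define
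\[
c(\omega)=\frac{A|\Omega|}{2\pi m}|\s(\omega)|^2e^{-\iu\omega\tau_0},\qquad
d(\omega)=\frac{|\Omega|}{2\pi m}\,\s^{\,*}(\omega),\qquad
p(\omega)=\frac{|\Omega|\,|\s(\omega)|^2}{\|\s\|_2^2}.
\]
Then $\E p(\omega_k)=1$, $\E p(\omega_k)^2=\mu_1^2$, and $\|p\|_\infty=\mu_2\ge\mu_1$. Also,
\begin{equation}\label{eq:cd}
|c|=\frac{\eta p}{m},\qquad \sigma_n^2|d|^2=\frac{\nu^2p}{m^2}.
\end{equation}
For a deterministic, bounded, measurable weight $h:\Omega\to\C$, put
\[
G(h)=\sum_{k=1}^m\Bigl(c(\omega_k)h(\omega_k)-\E\bigl[c(\omega_k)h(\omega_k)\bigr]+n_kd(\omega_k)h(\omega_k)\Bigr).
\]
The map $G$ is linear. The error $f(\tau):=\Rt_{ss,n}(\tau)-AR_{ss}(\tau-\tau_0)$ is continuously differentiable because $\Omega$ is bounded. Writing weights as functions of $\omega$, we have
\begin{equation}\label{eq:f}
f(\tau)=G(e^{\iu\omega\tau}),\qquad f'(\tau)=G(\iu\omega e^{\iu\omega\tau}).
\end{equation}
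Our random variance term is
\[
Q=\sum_{k=1}^m q(\omega_k),\qquad\text{where}\quad q=\frac{2\eta^2(p^2+\mu_1^2)+\nu^2p}{m^2}.
\]
It does not depend on $\tau$, its mean is $\E Q=v$, and $0\le q\le b$ almost everywhere. The following one-point bound is proved in Appendix~\ref{app:point}.

\begin{lem}\label{lem:point}
If $|h|\le r$ on $\Omega$, then $\E\exp\bigl(\re G(h)-\tfrac14r^2Q\bigr)\le1$.
\end{lem}

\subsection{From One Delay to All Delays}

\begin{lem}\label{lem:calc}
Every continuously differentiable function $\phi:T\to\mathbb R$ satisfies
\[
\max_Te^{\phi}\le e^{\phi(\tau_{\min})}+\frac{|\Omega|}{e}\int_Te^{\phi+\phi'/|\Omega|}\,d\tau .
\]
\end{lem}

\begin{proof}
The inequality $x\le e^{x-1}$ at $x=\phi'/|\Omega|$ gives $(e^\phi)'\le\frac{|\Omega|}{e}\,e^{\phi+\phi'/|\Omega|}$. Integrate from $\tau_{\min}$ to a maximizer of $\phi$, and note that the right side is positive on the rest of $T$.
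\end{proof}

\begin{prop}\label{prop:main}
For every $\lambda>0$, we have $\E\exp\bigl(\lambda D-\tfrac38\lambda^2Q\bigr)\le6B$.
\end{prop}

\begin{proof}
Fix $\zeta\in\C$ with $|\zeta|^2=\frac65\lambda^2$, and let $\phi(\tau)=\re(\zeta f(\tau))-\frac38\lambda^2Q$. By~\eqref{eq:f}, the quantities $\phi(\tau)$ and $\phi(\tau)+\phi'(\tau)/|\Omega|$ are both of the form $\re G(h)-\frac38\lambda^2Q$, with weights
\[
h(\omega)=\zeta e^{\iu\omega\tau}\qquad\text{and}\qquad h(\omega)=\zeta\left(1+\frac{\iu\omega}{|\Omega|}\right)e^{\iu\omega\tau},
\]
respectively. Since $|\omega|\le|\Omega|/2$, both weights obey $|h|^2\le\frac54|\zeta|^2=\frac32\lambda^2$. By Lemma~\ref{lem:point}, each exponential on the right side of Lemma~\ref{lem:calc} therefore has expectation at most $1$. Tonelli's theorem gives
\begin{equation}\label{eq:dir}
\E\max_Te^\phi\le1+B/e .
\end{equation}

Now let $\zeta$ run over eight equally spaced points of the circle $|\zeta|^2=\frac65\lambda^2$. Since $\cos^2(\pi/8)>\frac56$, every $z\in\C$ satisfies $\lambda|z|\le\max_\zeta\re(\zeta z)$. Hence $\exp(\lambda D-\frac38\lambda^2Q)$ is at most the sum of the eight corresponding maxima in~\eqref{eq:dir}. Its expectation is thus at most $8(1+B/e)$, which is at most $6B$ because $B\ge3$.
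\end{proof}

The assumption $B\ge3$ was used only in the last step. Theorems~\ref{thm:E} and~\ref{thm:P} therefore hold for all $B>0$ if $6B$ is replaced by $8(1+B/e)$, and $12B$ by twice that number.

\subsection{Completing the Proof of Theorem~\ref{thm:E} (Expectation)}

The variable $D$ is integrable, by the triangle inequality. Jensen's inequality and Proposition~\ref{prop:main} give $\lambda\,\E D-\frac38\lambda^2v\le\log(6B)$, that is,
\[
\E D\le\frac{\log(6B)}{\lambda}+\frac38\lambda v .
\]
The minimum of the right side over $\lambda>0$ is $\sqrt{\frac32v\log(6B)}$. \qed

\subsection{Completing the Proof of Theorem~\ref{thm:P} (Tail Bound)}

We may assume that $b<\infty$. Put $w=2v+b\ell$ and $\lambda=\sqrt{8L/(3w)}$. Since $e^x\le1+2x$ on $[0,1]$, independence gives
\[
\E e^{Q/b}\le\left(1+\frac{2v}{mb}\right)^m\le e^{2v/b}.
\]
Apply Markov's inequality to this bound and to Proposition~\ref{prop:main}:
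\[
\Prob{Q\ge w}\le e^{-\ell}=\frac\delta2,\qquad
\Prob{\lambda D-\tfrac38\lambda^2Q\ge L}\le6Be^{-L}=\frac\delta2 .
\]
Outside these two events, $D<L/\lambda+\frac38\lambda w=\sqrt{\frac32wL}$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:point}}
\label{app:point}

The exponent is a sum of $m$ independent, identically distributed terms, so it suffices to treat the first. Put $X=\re\bigl(c(\omega_1)h(\omega_1)\bigr)$ and $z=d(\omega_1)h(\omega_1)$. By~\eqref{eq:cd},
\[
\tfrac14r^2q(\omega_1)\ge\tfrac12X^2+\tfrac12\E X^2+\tfrac14\sigma_n^2|z|^2 .
\]
Given $\omega_1$, the variable $\re(n_1z)$ is a centered Gaussian of variance $\sigma_n^2|z|^2/2$, so its exponential has conditional mean $\exp(\sigma_n^2|z|^2/4)$. This cancels the last term above, and it remains to show that
\[
\E\exp\left(X-\tfrac12X^2\right)\le\exp\left(\E X+\tfrac12\E X^2\right).
\]
For real $x$,
\[
e^{x-x^2/2}\le\frac1{1-x+x^2/2}\le1+x+\frac{x^2}{2}.
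\]
The first step uses $e^u\ge1+u$ with $u=-x+x^2/2>-1$. The second holds because the two quadratics have product $1+x^4/4$. Set $x=X$, take expectations, and use $1+u\le e^u$ once more. \qed

\end{document}
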